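\documentclass[12pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short proof for cycles of length $\ell$ mod $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Sudakov and Verstra\"ete proved that, for $3 \leq \ell < k$, the average degree needed to force a
cycle of length $\ell$ mod $k$, when finite, is at most $96$ times the largest average degree of a
bipartite $C_\ell$-free graph with $k$ vertices. Their argument relies on P\'osa's rotation lemma
and on the lemma of Bondy and Simonovits about cycles with a chord. We give a short, self-contained
proof which needs neither: it consists of a breadth first search followed by a depth first search.
It also lowers the constant from $96$ to $48$.
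\end{abstract}

\section{Introduction}

Suppose that the residue class $\ell$ mod $k$ contains an even integer. Confirming a conjecture of
Burr and Erd\H{o}s, Bollob\'as~\cite{Bollobas} showed that every graph of sufficiently large average
degree has a cycle whose length lies in this class. We write $c_k(\ell)$ for the infimum of the
average degrees which guarantee such a cycle. The bound of Bollob\'as is exponential in $k$.
Verstra\"ete~\cite{Verstraete} obtained a linear bound by finding cycles of $k$ consecutive even
lengths, and Liu and Ma~\cite{LiuMa} later showed that minimum degree $2k+1$ is enough for such
cycles. Sudakov and Verstra\"ete~\cite{SV17} then found the order of magnitude of $c_k(\ell)$ in
terms of a Tur\'an number. In this note we simplify the proof of their theorem.

\subsection{Main Theorem}

Among all bipartite $C_\ell$-free graphs with $k$ vertices, let $d_k(\ell)$ be the maximum average
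degree. With $96$ in place of $48$, the following is Theorem~1 of~\cite{SV17}.

\begin{theorem}\label{main}
Let $3 \leq \ell < k$. If $G$ is a $C_\ell$-free graph with average degree at least $48\,d_k(\ell)$,
then $G$ has cycles of $k$ consecutive even lengths. Consequently, whenever the class $\ell$ mod $k$
contains an even integer,
\[ d_k(\ell) \leq c_k(\ell) \leq 48\,d_k(\ell). \]
\end{theorem}

The second statement follows at once from the first. A graph of average degree at least
$48\,d_k(\ell)$ contains either $C_\ell$ or cycles of $k$ consecutive even lengths, and these lengths
meet every class mod $k$ which contains an even integer. For the lower bound, observed
in~\cite{SV17}, note that $\ell$ is the only member of its class in $\{1,\dots,k\}$. So a $k$-vertex
$C_\ell$-free graph has no cycle with length in this class.

\subsection{Remarks on earlier proofs}

The proof in~\cite{SV17} starts from a dense graph between two levels of a breadth first search
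tree. It passes to a subgraph of large minimum degree, shows by sampling that small sets expand
there, and quotes a variant of P\'osa's lemma~\cite{Posa} to get a long cycle with a chord. It then
splits the vertices of this cycle according to the branches of the tree, and quotes a lemma of Bondy
and Simonovits~\cite{BS,Verstraete} to get paths of all even lengths between the two parts. The tree
closes these paths into cycles.

We keep the use of the tree, which goes back to~\cite{BS,Verstraete}, but we split the vertices
first. After that a single path is enough: if it starts in one part and never returns there, then
its initial segments supply all the lengths. The idea of using such a path in place of the
Bondy--Simonovits lemma is due to Jiang and Ma~\cite[Lemma~2.6]{JM}. They obtain the path from the
Erd\H{o}s--Gallai theorem, so its length is only guaranteed to be of the order of the average
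degree, which is too short for Theorem~\ref{main}.

Our path comes from Lemma~\ref{path} below. Depth first search is a standard way to find long paths
(see Ben-Eliezer, Krivelevich and Sudakov~\cite{BKS} and the notes~\cite{Krivelevich}). The closest
result to our lemma is that of Krivelevich and Samotij~\cite[Theorem~1.4]{KS}, who combine the search
with Tur\'an numbers under a minimum degree condition and examine it at a single moment. We count
edges over the whole run of the search instead. This needs only the average degree, and it lets us
prescribe the first vertex of the path. As a result, minimum degree, expansion, sampling, rotations
and chords all disappear from the proof.

\section{Preliminaries}

Fix $3 \leq \ell < k$ and put $d = d_k(\ell)$. A tree on $k$ vertices shows that $d \geq 1$. Adding
isolated vertices if necessary, we see from the definition of $d$ that
\begin{equation}\label{small}
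\mbox{a bipartite $C_\ell$-free graph on at most $k$ vertices has at most $kd/2$ edges.}
\end{equation}
We write $|H|$ and $e(H)$ for the numbers of vertices and edges of a graph $H$.

\bigskip

\noindent
{\bf Depth first search:} \quad
To search a connected graph from a vertex $v$, we maintain a path $P$ starting at $v$. Initially $P$
consists of $v$ alone, and only $v$ has been visited. If the last vertex of $P$ has an unvisited
neighbor, we visit one such neighbor and append it to $P$. Otherwise we remove the last vertex from
$P$. We stop when $P$ is empty. Every vertex is removed exactly once, and only after all its
neighbors have been visited.

\bigskip

\noindent
{\bf Long paths from a given vertex:} \quad
The next lemma is the only place where we use $C_\ell$-freeness. Disjoint copies, a device also used
in~\cite{KS,SV17}, serve here to avoid rounding.

\begin{lemma}\label{path}
Let $H$ be a connected bipartite $C_\ell$-free graph with $e(H) > 4d|H|$. Then every vertex of $H$ is
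the first vertex of a path with $2k$ vertices.
\end{lemma}

\begin{proof}
Suppose that no such path starts at $v$. Let $s = \lceil k/2 \rceil$, and take $s$ disjoint copies of
$H$; their union is again bipartite and $C_\ell$-free. Search the copies one after another, each from
its copy of $v$. List the vertices in the order of their removal, and cut the list into $|H|$ blocks
of $s$ consecutive vertices. Charge each edge to the block containing its earlier end.

Consider a block $S$, and the path $P$ just after the last vertex of $S$ is removed. Before this
removal the path had at most $2k-1$ vertices, so now $|P| \leq 2k-2 \leq 4\lfloor k/2 \rfloor$. All
neighbors of $S$ have been visited, so those which come after $S$ in the list lie on $P$. Split
$V(P)$ into four sets $P_1,\dots,P_4$, possibly empty, of size at most $\lfloor k/2 \rfloor$. Then
every edge charged to $S$ lies inside one of the four sets $S \cup P_j$, each of which has at most
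$k$ vertices. By~\eqref{small}, at most $2kd \leq 4ds$ edges are charged to $S$. Summing over the
blocks gives $s \cdot e(H) \leq 4ds|H|$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}

Take a spanning bipartite subgraph of $G$ with at least half of the edges. One of its components
$G'$ has average degree at least $24d$, that is, $e(G') \geq 12d|G'|$. Let $T$ be a breadth first
search tree of $G'$, and let $L_i$ be the set of vertices at distance $i$ from the root. As $G'$ is
bipartite, each of its edges joins two consecutive levels $L_i$ and $L_{i+1}$.

For each $i \geq 0$ and each component $F$ of $G'[L_i \cup L_{i+1}]$, put $U = V(F) \cap L_i$ and
$W = V(F) \cap L_{i+1}$. These graphs $F$ partition the edges of $G'$. Every vertex lies in exactly
one of the sets $U$, and every vertex except the root lies in exactly one of the sets $W$. Hence the
numbers $|U| + 2|W|$ add up to less than $3|G'|$, and we can fix $i$ and $F$ with
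\begin{equation}\label{dense}
e(F) > 4d\,(|U| + 2|W|).
\end{equation}
In particular $|U| \geq 2$, since otherwise $e(F) \leq |W|$.

Let $u$ be the common ancestor of $U$ in $T$ which is farthest from the root, say $u \in L_{i-h}$
with $h \geq 1$. At least two of the branches of $T$ below $u$ meet $U$. Let $A$ be the part of $U$
in one of these branches, and let $B = U \setminus A$. Then $A$ and $B$ are non-empty, and
\begin{itemize}
\item[$(*)$] any $a \in A$ and $b \in B$ are joined in $T$ by a path of length $2h$, whose interior
lies in $L_0 \cup \dots \cup L_{i-1}$ and therefore avoids $F$.
\end{itemize}
From now on the roles of $A$ and $B$ are symmetric.

Every edge of $F$ has exactly one end in $U$. So $F - A$ and $F - B$ together have $e(F)$ edges,
while their orders add up to $|U| + 2|W|$. By~\eqref{dense}, one of them, say $F - A$, has a
component $H$ with $e(H) > 4d|H|$. Since $F$ is connected, it has an edge $v_0v_1$ with $v_0 \in A$
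and $v_1 \in V(H)$. Lemma~\ref{path} gives a path $v_1v_2 \dots v_{2k}$ in $H$.

The path $v_0v_1 \dots v_{2k}$ alternates between $U$ and $W$, and $v_0$ is its only vertex in $A$.
Thus $v_{2r} \in B$ for $r = 1,\dots,k$. By $(*)$, the tree closes the segment
$v_0v_1 \dots v_{2r}$ into a cycle of length $2h + 2r$. So $G$ has cycles of all the lengths
$2h+2, 2h+4, \dots, 2h+2k$. \qed

\section{Concluding remarks}

$\bullet$ The proof uses nothing about $C_\ell$ except that it is connected and is not contained in
a tree. Let $J$ be any connected graph with a cycle, and let $d$ be the maximum average degree of a
bipartite $J$-free graph on $k$ vertices. The same argument shows that a $J$-free graph of average
degree at least $48d$ has cycles of $k$ consecutive even lengths. Earlier results on consecutive
cycle lengths in $J$-free graphs can be found in~\cite{SV08}.

\medskip

\noindent
$\bullet$ As in~\cite{Verstraete}, one also controls where the run of lengths begins. If $G$ is
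connected and bipartite, we may take $G' = G$ and root $T$ at a central vertex. Then average degree
$24\,d_k(\ell)$ suffices, and since $L_{i+1}$ is non-empty, the shortest length $2h+2 \leq 2(i+1)$ is
at most twice the radius of $G$.

\medskip

\noindent
$\bullet$ Theorem~\ref{main} turns any bound on the Tur\'an number of $C_\ell$ into a bound on
$c_k(\ell)$. For even $\ell$, this is how Sudakov and Verstra\"ete~\cite{SV17} obtain
$c_k(\ell) = O(\ell k^{2/\ell})$, and how Liu, Yu and Zeng~\cite{LYZ} have recently obtained
$c_k(\ell) = O(\max\{\ell, k^{4/\ell}\})$. We do not expect the constant $48$ to be best possible.

\end{document}
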